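# THRESHOLDS OF CHAOS IN THE VERHULST–RICKER–PLANCK DYNAMICS AND THE FINE-STRUCTURE CONSTANT

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Bifurcation diagrams have suggested that chaos in the Verhulst–Ricker–Planck dynamics weakens at two special parameter values, $\alpha=-1$ and the fine-structure constant $\alpha=1/137.036\ldots$ We treat both cases rigorously. For the exponent $\Phi=1$, chaos survives at every $\alpha>-1$, and we locate its onset as $\alpha\to-1$ up to an error tending to zero. For $\Phi=-2$, chaos occurs for every $0<\alpha\le1/137$, whereas for $\alpha\ge1/128$ all periods divide 32. The fine-structure constant therefore lies strictly inside the chaotic range. Finally, every exponent $\Phi=-p<-1$ has its own threshold, of order $e^{-p}/p$.*

PACS numbers: 05.45.-a, 05.45.Ac

Key words: one-dimensional maps, Ricker map, fine-structure constant, period doubling, topological chaos.

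## Introduction

The Verhulst map $x\to qx(1-x)$ and the Ricker map $x\to qxe^{-x}$ are standard models of the transition to chaos [1]. Volov [2] introduced the Verhulst–Ricker–Planck (VRP) dynamics

$$x\to\frac{qx^{\Phi}}{e^{x}+\alpha},\qquad q>0.\tag{1}$$

For $\Phi=-2$ he reversed the sign of $q$, so that the motion takes place on $x<0$. With $y=-x$, this is the case $p=2$ of

$$y\to\frac{q}{y^{p}(e^{-y}+\alpha)},\qquad y>0,\quad\alpha>0.\tag{2}$$

From computed diagrams he concluded [2, 3] that there are just two special values of $\alpha$. For $\Phi=1$, chaos fades as $\alpha\to-1$. For $p=2$, it shrinks to a small remnant when $\alpha$ reaches the fine-structure constant. Suppression of chaos by reversed period doubling is known in other families [4–6]. We know of no proofs of Volov's observations, and of no rigorous bounds for his thresholds.

We obtain such bounds below and extend the phenomenon to all $p>1$. No orbit is simulated. The decimals in the proofs are values of elementary functions or roots of single scalar equations.

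## Onset and disappearance of chaos in the Verhulst–Ricker–Planck map

We call a map *chaotic* if it has a cycle whose period is not a power of 2. On a compact interval this is equivalent to positive topological entropy. Chaos persists under small continuous perturbations, because some iterate has a strict horseshoe. These facts, Sharkovsky's theorem and the following criterion are standard [7].

**Lemma 1.** *Let $f$ be continuous, with $f(c)=a<z<c$ and $f(z)=z$. If $f(d)\ge z$ for some $d$ with $c\le d\le f(a)$, then $f$ is chaotic. The same holds with all inequalities reversed.*

Indeed, $f^2$ maps each of $[z,c]$ and $[c,d]$ over their union, so it has a 3-cycle.

### The exponent Φ = 1

**Theorem 1.** *Consider (1) with $\Phi=1$ on $x>0$.*

*(a) For $\alpha=-1$ all periods are at most 2. A 2-cycle exists exactly when $(1+q)\ln(1+q)>2q$, that is, $q>3.92\ldots$, and it is unique.*

*(b) For each $\alpha>-1$ the map is chaotic for all large $q$.*

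*(c) Put $L=-\ln(1+\alpha)$ and*

$$q_*=L+3\ln L-\ln\ln L-\ln2 .$$

*Fix $0<\eta<1$. If $1+\alpha>0$ is small enough, then all periods divide 8 for every $q\le q_*-\eta$, and the map is chaotic for every $q\ge q_*+\eta$.*

*Proof.* Put $\varepsilon=1+\alpha$. The map is $f=q/\theta$, where $\theta(x)=(e^x-1)/x+\varepsilon/x$. Its positive fixed point, when it exists, is $z=\ln(q-\alpha)$.

(a) Here $f$ decreases, and $\theta^{(j)}=\int_0^1t^je^{tx}dt$. Hence $\theta'''<\theta''$ and $\theta'\le\frac32\theta''$, so $f$ has negative Schwarzian derivative. Then $(f^2)'$ has no positive local minimum [8]. Thus $f^2$ has three fixed points if $|f'(z)|>1$, and one otherwise. It remains to note that $f'(z)=1-z(1+q)/q$.

(b) The function $\theta$ is strictly convex. Its minimum point $c$ satisfies $(c-1)e^c+1=\varepsilon$. Write $x_j=f^j(c)$, so that $x_1=qe^{-c}$. As $q\to\infty$, both $x_2$ and $x_3\le qx_2/\varepsilon$ tend to zero, and Lemma 1 applies.

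(c) Now $c\sim\sqrt{2\varepsilon}$. We have $\theta\ge1+\varepsilon/x$ and $-\varepsilon/x^2<\theta'<\theta$. Hence $f'>-q$, and the slope in logarithmic coordinates satisfies

$$|xf'/f|\le x\quad(x\ge c),\qquad|xf'/f|\le\min(1,\varepsilon/x)\quad(x\le c).\tag{3}$$

Uniformly for $L/3\le q\le2L$,

$$x_1=q-o(1),\qquad x_2\sim q^2e^{-q},\qquad x_3\sim\frac{qs}{q+s},\qquad s=\frac{q^3e^{-q}}{\varepsilon}.\tag{4}$$

The quantity $s$ decreases with $q$, and $s\sim2e^{\mp\eta}\ln L$ at $q=q_*\pm\eta$.

*Let $q\le q_*-\eta$.* A period above 2 requires $q>1$ and $x_2<c<x_1$, and its cycle lies in $[x_2,x_1]$. Then $c>x_2\ge q^2e^{-q}$ forces $q>L/3$. By (4),

$$x_3\ge(2e^\eta-o(1))\ln q>z,\qquad x_4\le q^{-1-\eta}.$$

So $f$ exchanges $[x_2,z]$ and $[z,x_1]$, and $T=f^2$ is unimodal on $[x_2,z]$. Cycles of $T$ of period above 2 lie in $[x_2,x_4]$ and require $x_4>c$, which we now assume.

Then $x_2\le q\varepsilon$. Otherwise, by (3), $T$ would contract $[x_2,c]$ in logarithmic coordinates, giving $x_4\le c$. Since $\theta\le1+2x$ on $[c,1]$, we also have $x_5=q-o(1)$. Therefore $x_6\sim x_2$, $x_6<c$ and $x_7\sim x_3$.

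We claim that $x_8>c$. If $x_4\ge q^{-3}$, then $x_7\le6\ln q$ and $x_8\ge q^{-5}>c$. If $x_4<q^{-3}$, the logarithmic slope of $f^4$ on $[c,x_4]$ is at most $q^2x_4<1$, with the same conclusion.

Thus $T$ maps $[c,x_4]$ and $[x_2,x_6]$ into each other. It is monotone on both and on the gap between them. Its periods therefore divide 4.

*Let $q\ge q_*+\eta$.* If $q\ge2L$, then $x_1\ge0.9q$, $x_2<c$ and $x_3\le2q^3e^{-0.4q}<z$. So Lemma 1 applies.

If $q\le2L$, then (4) gives $x_2<c$ and $x_3\le(2e^{-\eta}+o(1))\ln q$. Lemma 1 again applies unless $x_3>z$. In that case $x_2\asymp\varepsilon\ln q/q$ and $x_4\ge d:=q^{\eta-1}>c$. Since $T(q\varepsilon)\sim ex_2<q\varepsilon$, the map $T$ has a fixed point in $(x_2,q\varepsilon)$. Finally, $f(d)\le q-q^\eta/3$, so

$$T(d)\ge\tfrac12x_2\exp(q^\eta/3)>q\varepsilon .$$

Lemma 1 applies to $T$. ∎

### Negative exponents

In the variable $u=\ln y$, the map (2) becomes

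$$G(u)=\ln q-H(u),\qquad H(u)=pu+\ln(e^{-y}+\alpha).$$

With primes denoting $d/du$,

$$H'=p-w,\qquad w=\frac{y}{1+\alpha e^y},\qquad H''=-w'=w(y-1-w).\tag{5}$$

Since $y-w$ increases, $\ln w$ is concave in $u$. The maximum $W$ of $w$ is attained at $y=W+1$, and $We^{W+1}=1/\alpha$.

If $W\le p$, then $G$ decreases. If $W>p>0$, then $G$ increases on the interval $J=[c_1,c]$ where $w\ge p$, and decreases on both sides of it. We write $F=G^2$. We can arrange $F(c)=a$ by solving

$$H(b)-b=H(c)-a\tag{6}$$

and setting $\ln q=b+H(c)$, so that $G(c)=b$.

Let $\alpha_c(p)$ be the supremum of those $\alpha$ for which (2) is chaotic for some $q$.

**Theorem 2.** *For $p\le1$, the map (2) has no cycles other than fixed points. For $p>1$, it is chaotic for some $q$ whenever $\alpha\le e^{-p-9}/(p+8)$, and*

$$\frac{e^{-p-9}}{p+8}\le\alpha_c(p)\le\frac{e^{-p-1}}{p}.$$

*Proof.* If $p\le1$, then $G'>-1$. There is no 2-cycle, and hence no longer cycle. The upper bound for $p>1$ is the condition $W\le p$.

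Suppose $p>1$ and $W\ge p+8$. Choose $a\in J$ with $w(a)=p+8$. The function $H(u)-u$ rises from $-\infty$ until $w$ first equals $p-1$, and then falls at least until $c$. Since $H(a)-a>H(c)-a$, equation (6) has a root $b$ on the rising part. There $H'\ge1$, so

$$F(u)\ge a+H(u)-H(c)\qquad\text{for }u\ge a.$$

Put $\Delta=c-a$. Concavity of $\ln w$ and Jensen's inequality give

$$w(c-x\Delta)\ge p(1+8/p)^x\ge p-1+9^x\qquad(0\le x\le1),$$

and both inequalities are reversed for $x\le0$. Integrating,

$$H(a)-H(c)\ge\Big(\frac8{\ln9}-1\Big)\Delta>2.5\Delta,\qquad H(c+1.5\Delta)-H(c)\ge\Big(1.5-\frac1{\ln9}\Big)\Delta>\Delta.$$

Lemma 1 applies to $F$ with $d=c+1.5\Delta$. ∎

### The exponent Φ = −2

**Theorem 3.** *Let $p=2$.*

*(a) If $\alpha\ge1/128$, then for every $q$ all periods of (2) divide 32.*

*(b) For every $0<\alpha\le1/137$, the map (2) is chaotic for a nonempty open set of $q$.*

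*Consequently $1/137<\alpha_c(2)\le1/128$.*

The openness and the strict inequality follow from the persistence of chaos. We use the notation

$$n=1/\alpha,\qquad\gamma=e^c,\qquad E(x)=H(c+x)-H(c),\qquad K=u+2H=7u-2y-2\ln w.$$

Here $\gamma>3$ solves $n=2e^\gamma/(\gamma-2)$, so it increases with $n$. From (5),

$$E'(x)=2-\frac{2(1+\xi)}{1+V},\qquad\xi=e^x-1,\qquad V=\Big(1-\frac2\gamma\Big)(e^{\gamma\xi}-1).\tag{7}$$

Hence $E'(x)\operatorname{sign}x$ and $E(x)$ increase with $n$ at fixed $x$.

Part (a) uses the recursion $\mu\to2\mu^2(\mu-1)$, familiar as an approximate renormalization of $1-\mu x^2$ [9]. We need it as an exact inequality. The *hull* of a cycle is the smallest interval containing it.

**Lemma 2.** *Let $f$ be Lipschitz on the hull $[A,B]$ of a cycle of period $N>2$, nonincreasing on $[A,c]$ and nondecreasing on $[c,B]$. Suppose that, almost everywhere, $|f'(x)|\le2M|x-c|$ on $[A,B]$ and $|f'|\le m$ on $[A,c]$. If $\mu=mM(B-c)\le1.33$, then $N$ divides 16.*

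*Proof.* Truncate the values of $f$ to $[A,B]$. This preserves the cycle and the hypotheses, and now $f(c)=A$, $f(A)=B$. Let $z\in(A,c)$ be the fixed point, and put $d=\min(c-z,B-c)>0$.

If $f(B)\ge z$, then $z-A\le Md^2$. This gives $2d\le B-z\le m(z-A)\le\mu d$, which is false. So $f$ exchanges $[A,z]$ and $[z,B]$, and $N$ is even. On $[z,B]$ the map $f^2$ is unimodal with maximum at $c$, and $|(f^2)'|\le2mM|x-c|$.

If $N/2>2$, the hull $[A',B']$ of the resulting cycle of $f^2$ has $c$ in its interior, and

$$B'-A'\le f^2(c)-f^2(B')\le\mu(B'-c).$$

Thus $\mu>1$ and $c-A'\le(\mu-1)(B-c)$. After reflection, $f^2$ satisfies the hypotheses with $M'=mM$, $m'=2\mu$ and $\mu'\le2\mu^2(\mu-1)$. The successive bounds on $\mu$ are $1.33$, $1.17$ and $0.47$. The last is below 1, so after at most three halvings the period is at most 2. ∎

*Proof of Theorem 3(a).* We may assume $W>2$.

**Constants.** For $n\le128$ and $v\in J$,

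$$W<2.82,\qquad-2.82\le H''\le5.2,\qquad K(v)-K(c)\le0.155,\qquad K(c_1)-K(v)\le0.213.\tag{8}$$

The first bound follows from $We^{W+1}=n$, and $H''\ge-w$ by (5). Suppose $H''>5.2$ somewhere. Then $y>1+w+5.2/w$, and $n=we^y/(y-w)$ gives

$$\ln n>1+w+5.2/w+2\ln w-\ln(w+5.2).$$

The right side has a single minimum, $4.871\ldots$ at $w=1.56\ldots$. This exceeds $\ln128=4.852\ldots$, a contradiction.

The last two quantities in (8) are at most $\max_{x\in J-c}(x+2E(x))$ and $\int(2w-5)_+\,du$ respectively. Both increase with $n$. At $n=128$, the zeros of $K'=5-2w$ are at $y=2.8314$ and $y=4.7440$, where $K=-0.2100$ and $K=-0.4224$. Also $\gamma=5.3754$ and $K(c)=-0.3643$. This proves (8).

**Cycles alternate about the fixed point.** Since $G'<0.82$, there is a unique fixed point $u^*$. If $u^*\in J$, then $G$ contracts $J$ into itself. A cycle outside $J$ alternates between the two decreasing branches, so it has period 2.

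Let $u^*>c$, and take a cycle of period above 2 with hull $[A,B]$. Then $A=G(B)$. The preimage of $B$ in the cycle exceeds $c_1$, since otherwise $G(A)=B$. Hence $B\le G(c)$ and $A\ge G^2(c)$.

Points to the right of $u^*$ map to its left. Suppose some point of the cycle and its image both lie to the left of $u^*$. Then some $v\in J$ with $v\ge A$ has $G(v)=u^*$, and

$$u^*-v\le u^*-G^2(c)\le2(H(v)-H(c))=2(H(u^*)-H(c)).$$

By (8), $d=u^*-c>0$ satisfies $d\le0.155$ and $d\le5.2d^2$. This is impossible. The case $u^*<c_1$ is the mirror image, with the constants $0.213$ and $2.82$.

So the cycle alternates about $u^*$. On the side of $u^*$ away from $J$ we have $-2<G'<0$. The half of the cycle on the side of $J$ is therefore a cycle of a map $f=\chi\circ H$, with $\chi$ nondecreasing and 2-Lipschitz.

**Periods of $f$.** Let $[A,B]$ now be the hull of a cycle of $f$ of period $N>2$. Its interior contains $c$ or $c_1$.

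If it contains only $c$, then $f(A)=B$ and $f(c)\le A$. So $B-c\le K(A)-K(c)\le0.155$. Lemma 2 applies with $\mu\le1.64\cdot5.2\cdot0.155<1.33$.

If it contains only $c_1$, the reflected argument gives $\mu\le1.64\cdot2.82\cdot0.213<1$.

If it contains both, then $f(c_1)\ge B$ and $f(c)\le A$, so

$$0<(B-c)+(c_1-A)\le K(c_1)-K(c).$$

Hence $K'$ vanishes in $J$. Since $K'(c_1)=1$ and $K''\ge-5.64$, the function $K$ rises by at least $1/11.28$ before the first zero. By (8), $K(c_1)-K(c)<0.07$.

After truncation to $[A,B]$, the map $f$ then sends the $0.07$-neighborhoods of $c_1$ and $c$ into each other. Its slope there is at most $2\cdot5.2\cdot0.07<1$. They contain $A$ and $B$, so $N\le2$, a contradiction.

Thus $N$ divides 16, and the periods of $G$ divide 32. ∎

*Proof of Theorem 3(b).* **The range $n\ge200$.** At $n=200$ we have $\gamma=5.9886$, $E(-\ln2)>0.6$ and $E(0.44)>0.47$. By (7), the two inequalities persist for larger $n$.

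Take $a=c-\ln2$. With $Y=e^b$, equation (6) reads $Y(e^{-Y}+\alpha)=\gamma^2e^{-\gamma}$. The right side is below $0.091$, so there is a root $Y<0.11$. Then $H'\ge1.89$ to the left of $b$, and

$$F(a)\ge a+1.89\cdot0.6>c+0.44,\qquad F(c+0.44)\ge a+1.89\cdot0.47>c.$$

Lemma 1 applies.

**The range $137\le n\le200$.** Put $\ell=\ln(n/137)\in[0,0.379]$. The subscript 0 refers to $n=137$, where $\gamma_0=5.471388$. We compare all these maps with one explicit convex profile.

*Step 1: choice of $q$.* Take $a=\ln3\in J$. With $Y=e^b$, equation (6) reads

$$Y(1+ne^{-Y})=\frac{\gamma^3}{3(\gamma-2)}.$$

The right side exceeds $15.7$, so there is a root $Y>15$. For this root, $q=ne^{2H(c)}/(3(1+ne^{-Y}))$.

Since $\partial H/\partial\ell=w/y-1$, the logarithmic derivative of $ne^{2H(c)}/3$ in $\ell$ is $4/\gamma-1\ge-1/3$. At $\ell=0$ this quantity equals $5.4167$. Hence $q\ge5.41e^{-\ell/3}$, and

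$$e^{G(u)}\ge e^{-\ell/3}Y_0(u),\qquad Y_0(u):=5.41e^{-H_0(u)},\qquad Y_0(a)>10.52.\tag{9}$$

In particular $e^{G(a)}>9.27>\gamma$, so $F$ decreases on $[a,c]$. We shall use the identity $F'(u)=H'(u)\,(2-w(G(u)))$.

Put $t=F(a)-c$. The formula $F=2H+\ln(n/q)-\ln(1+n\exp(-e^G))$ and (9) give

$$t\ge K(a)-K(c)-0.0038e^{4.5\ell}.$$

At $\ell=0$ we have $K(a)-K(c)=0.19902$. The derivative of this difference in $\ell$ is

$$2\Big(\frac{w(a)}3-\frac2\gamma\Big)-\frac{\gamma-2}{\gamma(\gamma-3)}>0.75.$$

Therefore $t\ge0.195$.

*Step 2: the fixed point $z\in(a,c)$ of $F$.* On $[a,c]$ we have $F(u)\le U(u):=a+2(H(u)-H(c))$. At fixed $u$, the function $U$ increases with $n$. At $n=200$, $U(\ln4.5)<\ln4.41$. So $z<\ln4.5$.

Let $z_*$ be the point where $w$ falls through $2.846$. At $n=137$ we have $w(\ln4.1)>2.846$ and $U(\ln4.1)<\ln4.08$, so $U(z_*)<z_*$. As $n$ grows, each level of $w$ on the falling branch moves to the right. Thus $z_*$ increases, while

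$$H(z_*)-H(c)=\int_2^{2.846}\frac{(w-2)\,dw}{w(y-1-w)}$$

decreases. Hence $z<z_*$ throughout the range.

The number $Y=e^{G(z)}>9.27$ satisfies $Y^2(1+ne^{-Y})=nqe^{-z}\ge164.7e^{2\ell/3}$. So $Y\ge12.7e^{\ell/3}$, and $w(G(z))\le nYe^{-Y}<0.006$.

*Assume from now on that $G$ is not chaotic.* By Lemma 1, $F<z$ on $[c,c+t]$. Since $F(u)$ depends only on $H(u)$, it follows that $H\le H(z)$ on $I=[z,c+t]$. Thus

$$|F'|\ge1.994\,|H'|\quad\text{on }I,\qquad F(I)=[a,z],\qquad F^2(I)=I.\tag{10}$$

Write $F^2(c+x)=c+t-\varphi(x)$, where

$$\varphi=Q\circ P,\qquad P(x)=F(c+x)-a,\qquad Q(v)=F(a)-F(a+v).$$

*Step 3: the comparison profile.* Define $P_0=1.994E_0$ on $[-0.095,0.195]$. On $[0,0.17]$ define

$$Q_0(v)=2\big(H_0(a)-H_0(a+v)\big)-137\big(e^{-Y_0(a)}-e^{-Y_0(a+v)}\big).$$

Continue both functions by their tangent lines. With $\omega(Y)=137Ye^{-Y}$, we have $Q_0'=(w_0-2)(2-\omega(Y_0))$, evaluated at $a+v$. The maximum of $w_0$ is at $y=3.86\ldots$, between the two ranges of $y$ used here. So $P_0$, $Q_0$ and $\varphi_0=Q_0\circ P_0$ are convex.

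Substitution gives $Q_0(0.17)=0.24743$, $Q_0'(0.17)=1.6551$ and the following values, each within one unit of its last digit.

| $x$ | $P_0(x)$ | $\varphi_0(x)$ | $\varphi_0'(x)$ |
|---|---|---|---|
| −0.095 | 0.04143 | 0.05287 | −1.1197 |
| 0.052 | 0.01367 | 0.01683 | 0.6657 |
| 0.142 | 0.10405 | 0.14253 | |
| 0.195 | 0.19604 | 0.29053 | |

We claim that

$$|\varphi'|\ge|\varphi_0'|\quad\text{on }I-c.\tag{11}$$

First, $|P'|\ge|P_0'|$. On $[-0.095,0.195]$ this follows from (7) and (10). Outside that interval it follows from the unimodality of $w$, because $w(a)>2.6$ while $w_0(\ln\gamma_0-0.095)<2.42$.

Since $Q_0$ is convex, it remains to prove $Q'\ge Q_0'$ on $[0,z-a]$. Let $v\le0.17$. Using $w_0^2\ge8(w_0-2)$ and $y\ge3$, we find

$$w-w_0=ww_0\,\frac{e^y}{137y}\,(1-e^{-\ell})\ge0.32\,\ell\,(w_0-2).$$

By (9),

$$w(G(a+v))\le\omega(Y_0)e^{(Y_0+2)\ell/3}\le\omega(Y_0)+0.41\ell .$$

For the last inequality, the excess $\omega(Y)(e^{(Y+2)\ell/3}-1)$ decreases in $Y\ge10.5$ and is convex in $\ell$. So it suffices to check $Y=10.5$, $\ell=0.379$. Since $\omega(Y_0)<0.04$,

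$$(1+0.32\ell)(2-\omega-0.41\ell)\ge2-\omega,$$

which gives $Q'(v)\ge Q_0'(v)$.

Now let $v>0.17$. If $w(a+v)\ge w(a+0.17)$, then $Q'(v)\ge Q'(0.17)$. Otherwise $a+v$ lies past the maximum of $w$ and before $z_*$. Then $w>2.846$, and (9) at $\ln3.8$ gives $e^{G(a+v)}>11.1$. Hence $Q'(v)>0.846\cdot1.966>Q_0'(0.17)$. This proves (11).

*Step 4: two more applications of Lemma 1.* Put $\lambda=t/0.195\ge1$. Since $t\le P_0(t)\le P(t)<z-a<\ln1.5$, we have $\lambda<2.08$. The map $F^2$ on $I$ is conjugate to

$$R(x)=0.195-\varphi(\lambda x)/\lambda .$$

By (11) and convexity, $|R'|\ge|\varphi_0'|$.

The function $D(v)=\varphi_0(0.195)-\varphi_0(0.195-v)$ is increasing and concave on $[0,0.195]$. The table gives

$$D(v)\ge2.79v\ \text{ on }[0,0.053],\qquad D(v)\ge0.1479+1.395(v-0.053)\ \text{ on }[0.053,0.143].$$

Write the orbit of 0 under $R$ as

$$0\to0.195\to-s\to0.195-v\to r.$$

Then $s=0.0955+\sigma$ with $\sigma\ge0$. The tangent at $-0.095$ gives $v\ge\varphi_0(-s)\ge0.053+1.119\sigma$.

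Let $\rho$ be the positive fixed point of $R$. By Lemma 1, $R>\rho$ on $[-s,0]$. Therefore

$$D(v)-s\le r<\rho<0.195-v.$$

If $\sigma\ge0.08$, then $D(v)\ge0.272$ and $v-s\ge-0.0425$, contradicting this chain. So $\sigma<0.08$. The second bound on $D$ and the tangent at $0.052$ now give

$$r\ge0.0524+0.56\sigma,\qquad\varphi_0(r)\ge0.017+0.37\sigma.$$

For $S=R^2$ it follows that

$$S(r)\ge-s+2.79(0.017+0.37\sigma)\ge-0.0481.$$

Since $S(0)=-s$ and $S(-s)=r>0$, the map $S$ has a fixed point $-\zeta\in(-s,0)$. Lemma 1 gives $S(r)<-\zeta=S(-\zeta)$, so $\zeta<0.0481$. On $[-s,r]$ we have $R>0$, so there $S(x)$ is an increasing function of $E(\lambda x)$. Hence $E(\lambda r)<E(-\lambda\zeta)$, and

$$E(0.0524\lambda)<E(-0.0481\lambda).\tag{12}$$

*Step 5: contradiction.* Let $0<x\le0.11$, and recall that $5.47<\gamma<6$. By (5), $H''\le(y-1)^2/4$. Therefore

$$E(-x)\le(\gamma-1)^2x^2/8\le1.05(\gamma-3)x^2.$$

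In (7) we have $V\ge(\gamma-2)\xi+\beta\xi^2$, where $\beta=\gamma(\gamma-2)/2$ lies between $(\gamma-2)(\gamma-3)$ and 12. This gives

$$E'(x)\ge\frac{2(\gamma-3)\xi}{1+12\xi^2}\ge2(\gamma-3)x(1-12x^2),$$

and so $E(x)\ge0.92(\gamma-3)x^2$. But $0.92\cdot0.0524^2>1.05\cdot0.0481^2$, which contradicts (12). Thus $G$ is chaotic. ∎

## Conclusions

The two values singled out in [2] play different roles. For $\Phi=1$, the value $\alpha=-1$ is an exact boundary. As it is approached, the onset of chaos moves to infinity along $q=L+3\ln L-\ln\ln L-\ln2+o(1)$.

For $\Phi=-2$, chaos occurs on both sides of the fine-structure constant. It ends at a strictly larger value, $1/137<\alpha_c(2)\le1/128$. This threshold belongs to a family $\alpha_c(p)\asymp e^{-p}/p$, $p>1$, so chaos disappears at infinitely many different values of $\alpha$ as the exponent varies.

These results concern topological chaos, which can coexist with an attracting cycle. We have not determined the position of $\alpha_c(2)$ within the stated interval.
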